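\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\sgn}{sgn}

\title[A short proof of computability for skew products]
{A Short Proof of Computability for Axiom A Polynomial Skew Products of $\CC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyd and Wolf proved that the expanding, attracting and saddle parts of the
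non-wandering set of an Axiom A polynomial skew product of $\CC^2$ are
computable, and that one can decide which of them are empty. We give a short
proof of this theorem. Our algorithm searches for an integer $n$ that passes a
single positivity test, and then outputs the fixed points of the $n$-th iterate,
sorted by their multipliers. It treats all the parts at once and uses no
shadowing estimates. The same test recovers the semi-decidability of Axiom A and
the lower semi-computability of the Axiom A locus.
\end{abstract}

\maketitle

%====================================
\section{Introduction}

\subsection{Motivation}
The purpose of this note is to simplify the proof of a theorem of Boyd and Wolf
\cite{BW} on computability in two-dimensional complex dynamics.

A compact set is computable when a program can draw it with any requested
accuracy. In one complex variable, hyperbolic Julia sets have this property, even
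in polynomial time \cite{Br,Re}, while some quadratic Julia sets with computable
parameter do not \cite{BY}; see \cite{BuW} for a survey. Boyd and Wolf took the
subject to two variables by treating Axiom A polynomial skew products. Here the
non-wandering set can contain saddle sets as well as repellers and attractors,
and an algorithm must tell these apart. We show that one test suffices both to
tell them apart and to certify the accuracy of the picture.

\subsection{Statement of the Results}
A \emph{polynomial skew product} of degree $d\geq2$ is a map
$f(z,w)=(p(z),q(z,w))$, where $p$ and $q$ are polynomials of degree $d$, that
extends holomorphically to $\mathbb{P}^2$. The last condition says that the
coefficient $\alpha$ of $z^d$ in $p$ and the coefficient $\beta$ of $w^d$ in $q$
are nonzero. If $f$ is Axiom A, its non-wandering set is a disjoint union
\[
\Omega=J_2\cup\Lambda\cup X_1\cup X_0 .
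\]
Both the base and the fibers are expanded on the Julia set $J_2$, and both are
contracted on $X_0$. On $\Lambda$ the base is expanded and the fibers are
contracted, and on $X_1$ the opposite holds. Any of the last three sets may be
empty. We prove the main theorem of \cite{BW} in its uniform form, with one
machine for all maps.

\begin{thm}[Boyd--Wolf]\label{thm:main}
There is a Turing machine with the following property. Given $d\geq 2$, an oracle
for the coefficients of an Axiom A polynomial skew product of degree $d$, and
$N\in\NN$, it outputs a finite set $\Psi_X$ of dyadic points for each
$X\in\{J_2,\Lambda,X_1,X_0\}$. The set $\Psi_X$ is empty if and only if $X$ is
empty, and otherwise it is within Hausdorff distance $2^{-N}$ of $X$.
\end{thm}

Two further results of \cite{BW} follow from the same algorithm.

\begin{cor}\label{cor:semi}
There is a Turing machine which, given $d$ and an oracle for the coefficients of
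a polynomial skew product $f$ of degree $d$, halts if and only if $f$ is Axiom A.
\end{cor}

\begin{thm}\label{thm:locus}
The set $\sA_d$ of coefficient vectors of Axiom A polynomial skew products of
degree $d$ is lower semi-computable.
\end{thm}

The proof in \cite{BW}, which is the only earlier one we know, covers the chain
recurrent set by boxes and refines the cover until every component of a
transition graph has a hyperbolic type. Each type then has its own routine. The
one for $J_2$ rests on an effective inverse function theorem and a quantitative
shadowing lemma. Those for $X_0$ and $X_1$ locate the attracting cycles of $p$
and call one-dimensional algorithms. The one for $\Lambda$ compares boxes with
saddle periodic points. Components that miss $\Omega$ must also be eliminated.

We keep three ideas from that proof. The first is the graph of boxes, which goes
back to Osipenko (see \cite{Os}, and also \cite{KMV}) and was applied to skew
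products by Hruska \cite{Hr}. The second is to detect expansion and contraction
on a high iterate. The third, used in \cite{BW} for $\Lambda$ and familiar in one
variable \cite{BY}, is to compare an outer approximation with periodic points.
Like \cite{BW}, we rely on Jonsson's qualitative description of Axiom A skew
products \cite{Jo}.

What is new is the stopping test. We record at each point whether the base and
fiber derivatives of $f^n$ have modulus above or below $1$. We stop when every
point $x$ of the cover has the same record as $f(x)$, and the same record as some
nearby fixed point of $f^n$. The first condition forces the record to be the true
hyperbolic type on $\Omega$. The second then says that the fixed points of $f^n$
approximate each of the four sets. This replaces the decomposition into
components and all four routines, and it settles emptiness with no further step.

Section~\ref{sec:prelim} contains the background. We prove
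Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Corollary~\ref{cor:semi}
and Theorem~\ref{thm:locus} in Section~\ref{sec:locus}. No result proved in
\cite{BW} is used.

%====================================
\section{Background/Preliminaries}\label{sec:prelim}

\subsection{Computability}
We write $\norm{\cdot}$ for the maximum norm on $\CC^\ell=\RR^{2\ell}$, and use
it for balls and distances. An \emph{oracle} for $c\in\CC^\ell$ is a sequence of
rational points $\tau_j$ with $\norm{\tau_j-c}<2^{-j}$. To \emph{compute} a
number or a point is to produce an oracle for it. All our computations have
access to an oracle for the coefficient vector $c$ of $f$, and are uniform in $c$
and in their integer parameters. An open set is \emph{lower semi-computable} if
it is the union of a sequence of balls, with dyadic centers and radii, listed by
a Turing machine.

Arithmetic operations, moduli, and finite maxima and minima are computable, and
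the sign of a nonzero computed real number can be decided. We use two more
standard facts.
\begin{enumerate}
\item[(C1)] The minimum of a computable real function on a nonempty finite union
of closed dyadic boxes is computable, uniformly in the function and the boxes
\cite{We}.
\item[(C2)] From oracles for the coefficients of a complex polynomial of known
exact degree, one can compute a list of all its roots, repeated according to
multiplicity \cite{Sp,LCL}.
\end{enumerate}

\subsection{Invariant sets and hyperbolicity}
Let $\Fix(f^n)=\{x:f^n(x)=x\}$ and $\Per(f)=\bigcup_{n\geq1}\Fix(f^n)$. The
\emph{non-wandering set} $\Omega$ consists of the points all of whose
neighborhoods $U$ satisfy $f^n(U)\cap U\neq\emptyset$ for arbitrarily large $n$.
A \emph{closed $\delta$-chain through $x$} is a sequence $x=x_0,x_1,\dots,x_m=x$
with $m\geq1$ and $\norm{f(x_i)-x_{i+1}}\leq\delta$ for $0\leq i<m$. The
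\emph{chain recurrent set} $\cR$ consists of the points that have such a chain
for every $\delta>0$.

A compact set $X$ with $f(X)=X$ is \emph{hyperbolic} if there are $C>0$ and
$\lambda>1$ such that, along every orbit $(x_j)_{j\in\ZZ}$ in $X$, the tangent
spaces split as $E^s_j\oplus E^u_j$ with the following properties. The derivative
$Df$ maps $E^s_j$ into $E^s_{j+1}$ and $E^u_j$ onto $E^u_{j+1}$, and $Df^n$
multiplies Euclidean lengths by at most $C\lambda^{-n}$ on $E^s_j$ and by at
least $C^{-1}\lambda^n$ on $E^u_j$. The map $f$ is \emph{Axiom A} if $\Omega$ is
compact, hyperbolic, and equal to $\overline{\Per(f)}$.

\subsection{Polynomial skew products of $\CC^2$}
For $x=(z,w)$ write $f^n(x)=(p^n(z),Q^n_z(w))$. The matrix $D_xf^n$ is
triangular, and its eigenvalues have moduli
\[
a_n(x)=|(p^n)'(z)|,\qquad b_n(x)=|(Q^n_z)'(w)|.
\]
If $\phi$ stands for either $a$ or $b$, the chain rule gives
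\begin{equation}\label{eq:chain}
\phi_{m+n}(x)=\phi_m(x)\,\phi_n(f^m(x)).
\end{equation}

Let $J_p$ be the Julia set of $p$, and $A_p$ its finite set of attracting
periodic points in $\CC$. For $z\in J_p\cup A_p$, let $J_z$ be the boundary of
the set of $w$ for which the sequence $Q^n_z(w)$ is bounded. One calls $f$
\emph{vertically expanding over $Z$} if $b_n$ grows exponentially, with uniform
constants, on $\bigcup_{z\in Z}\{z\}\times J_z$. The set $J_2$ is the closure of
the repelling periodic points of $f$.

\begin{thm}[Jonsson \cite{Jo}; see also {\cite[Section 2.2]{Hr}}]\label{thm:J}
Let $f$ be a polynomial skew product.
\begin{enumerate}
\item The set $J_2$ is the closure of $\bigcup_{z\in J_p}\{z\}\times J_z$.
\item The map $f$ is Axiom A if and only if $p$ is uniformly expanding on $J_p$
and $f$ is vertically expanding over both $J_p$ and $A_p$.
\item If $f$ is Axiom A, then $\cR=\Omega$.
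\end{enumerate}
\end{thm}

Let $f$ be Axiom A. The precise meaning of the decomposition in the introduction
is that the four sets are compact and forward invariant, and that the following
limits hold uniformly on them. The last row defines the \emph{type} of a point of
$\Omega$.
\begin{equation}\label{eq:types}
\begin{array}{c|cccc}
 & J_2 & \Lambda & X_1 & X_0\\ \hline
\lim a_n & \infty & \infty & 0 & 0\\
\lim b_n & \infty & 0 & \infty & 0\\
\text{type} & (+,+) & (+,-) & (-,+) & (-,-)
\end{array}
\end{equation}
Being disjoint and compact, the four sets are relatively open in $\Omega$. So
each is the closure of the periodic points it contains.

This description is standard, but we recall why it holds. Since $p$ is expanding
on $J_p$, all its periodic points lie in $J_p\cup A_p$, so $\Omega$ lies over
this set. Clearly $a_n$ grows over $J_p$ and decays over $A_p$. Now take an orbit
$(x_j)_{j\in\ZZ}$ in $\Omega$. As the modulus of an eigenvalue, $b_n(x_0)$ grows
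if $\dim E^u_0=2$ and decays if $\dim E^u_0=0$. Suppose $\dim E^u_0=1$. Over
$J_p$ every non-vertical vector grows, so $E^s_0$ is vertical and $b_n(x_0)$
decays. Over $A_p$, a unit vector of $E^u_0$ is the image of a vector of
$E^u_{-n}$ of length at most $C$, so its first coordinate has modulus at most
$Ca_n(x_{-n})\to0$. Thus $E^u_0$ is vertical and $b_n(x_0)$ grows. The case that
occurs is constant along the orbit, which gives invariance. All rates are
exponential with uniform constants, which gives uniformity and compactness.

\subsection{Preliminaries for computability of skew products}

\begin{lem}\label{lem:data}
For any polynomial skew product $f$ one can compute:
\begin{enumerate}
\item positive integers $R$ and $L$ such that $\Per(f)\subset D:=[-R,R]^4$ and
$f$ is $L$-Lipschitz on $D$;
\item for each $n\geq1$, a list (possibly with repetitions) of the points of the
finite nonempty set $\Fix(f^n)$.
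\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $S$ be the sum of the moduli of all coefficients of $p$ and $q$. Find an
integer $\rho>(1+S)/\min\{|\alpha|,|\beta|\}$ and put $R=\rho^{d+1}$. Then
\begin{align*}
|p(z)|&\geq|z|^{d-1}(|\alpha||z|-S)>|z| &&\text{if } |z|>\rho,\\
|q(z,w)|&\geq|w|^{d-1}(|\beta||w|-S\rho^d)>|w| &&\text{if } |z|\leq\rho,\ |w|>R.
\end{align*}
On a periodic orbit, the first line shows that the largest value of $|z|$ is at
most $\rho$. The second then shows that the largest value of $|w|$ is at most
$R$. To get $L$, bound the partial derivatives of $f$ on $D$ term by term.

(2) Apply (C2) to $p^n(z)-z$ and then, for each root $\zeta$, to
$Q^n_\zeta(w)-w$. All these polynomials have degree exactly $d^n$.
\end{proof}

%====================================
\section{Computability of the hyperbolic sets}\label{sec:main}

\subsection{Covering the periodic points by boxes}
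We need only a crude form of the box construction of \cite{Os,KMV,Hr}.

\begin{alg}\label{alg:boxes}
\textbf{Constructing the cover of level $k$.}

(1) Divide $D$ into closed boxes of side $\delta=2^{-k}$. For each box $B$, with
center $x_B$, find a rational point $y_B$ with $\norm{y_B-f(x_B)}\leq\delta$.

(2) Draw an edge $B\to B'$ exactly when $\norm{y_B-x_{B'}}\leq(L+2)\delta$. This
is a comparison of rational numbers.

(3) Output the union $\cB_k$ of the boxes that lie on a directed cycle of this
finite graph. Loops count as cycles. \qed
\end{alg}

\begin{lem}\label{lem:boxes}
Let $f$ be any polynomial skew product. Then $\overline{\Per(f)}\subset\cB_k$ for
every $k$, and every open set $U\supset\cR$ contains $\cB_k$ for all large $k$.
\end{lem}

\begin{proof}
For $x\in B$ we have $\norm{f(x)-y_B}\leq(L+1)\delta$. So if $f(x)\in B'$, there
is an edge $B\to B'$. Each periodic orbit lies in $D$, and therefore follows a
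cycle of boxes. As $\cB_k$ is closed, the first claim follows.

The same inequality shows that if $B\to B'$, then
$\norm{f(x)-x'}\leq(2L+4)\delta$ for all $x\in B$ and $x'\in B'$. Hence there is
a closed $(2L+4)2^{-k}$-chain through each point of $\cB_k$. Suppose there are
points $u_k\in\cB_k\setminus U$ for infinitely many $k$. A subsequence converges
to some $u\in D\setminus U$. Replacing $u_k$ by $u$ at both ends of its chain
increases each error by at most $(L+1)\norm{u_k-u}$. Thus $u\in\cR\subset U$, a
contradiction.
\end{proof}

\subsection{Computing $J_2$, $\Lambda$, $X_1$ and $X_0$}
Fix $N$ and put $\ep=2^{-N-1}$. For $x\in\CC^2$ let
\[
\sigma_n(x)=\bigl(\sgn(a_n(x)-1),\ \sgn(b_n(x)-1)\bigr)\in\{+,0,-\}^2 .
\]
Our test consists of two conditions on $x$:
\begin{enumerate}
\item[(A)] $\sigma_n(x)$ has no zero entry, and $\sigma_n(f(x))=\sigma_n(x)$;
\item[(B)] there is $y\in\Fix(f^n)$ with $\norm{x-y}<\ep$ and
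$\sigma_n(y)=\sigma_n(x)$.
\end{enumerate}
Together they are equivalent to the single inequality $h_n(x)>0$, where
\begin{align*}
s_n(x,y)&=\min\bigl\{(a_n(x)-1)(a_n(y)-1),\ (b_n(x)-1)(b_n(y)-1)\bigr\},\\
h_n(x)&=\max_{y\in\Fix(f^n)}\min\bigl\{s_n(x,f(x)),\ s_n(x,y),\
\ep-\norm{x-y}\bigr\}.
\end{align*}
Indeed, $s_n(x,y)>0$ exactly when $\sigma_n(x)$ and $\sigma_n(y)$ are equal and
have no zero entry. The function $h_n$ is continuous, and it is computable by
Lemma~\ref{lem:data}(2).

\begin{alg}\label{alg:main}
\textbf{Approximating the four sets to within $2^{-N}$.}

(1) For $k=1,2,\dots$ and $n=1,\dots,k$, use (C1) to find a rational number
within $2^{-k}$ of $\min_{\cB_k}h_n$. Stop at the first pair $(k,n)$ for which
this number exceeds $2^{-k}$. For this pair, (A) and (B) hold throughout $\cB_k$.

(2) Start with four empty sets $\Psi_X$. For each $y\in\Fix(f^n)$, determine
$\sigma_n(y)$, and let $X$ be the set listed with this type in \eqref{eq:types}.
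Add to $\Psi_X$ a dyadic point within $\ep$ of $y$. \qed
\end{alg}

\begin{lem}\label{lem:halting}
If $f$ is Axiom A, then Algorithm~\ref{alg:main} halts.
\end{lem}

\begin{proof}
Cover each of the four compact sets by finitely many open $\ep$-balls centered at
periodic points of that set. Let $n$ be a common multiple of the periods of all
the centers. By \eqref{eq:types}, we may take $n$ so large that $\sigma_n(x)$ is
the type of $x$ for every $x\in\Omega$. Then (A) and (B) hold on $\Omega$, so by
compactness $h_n>\eta$ on $\Omega$ for some $\eta>0$. Since $\cR=\Omega$,
Lemma~\ref{lem:boxes} shows that $h_n>\eta$ on $\cB_k$ for all large $k$. Once
also $k\geq n$ and $2^{1-k}<\eta$, the pair $(k,n)$ passes the test. So Step (1)
stops.

For the pair at which it stops, $\Fix(f^n)\subset\cB_k$. By (A), the signs needed
in Step (2) are nonzero, so they can be decided.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
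Let $(k,n)$ be the pair found by Algorithm~\ref{alg:main}. Conditions (A) and (B)
hold on $\Omega$, because $\Omega=\overline{\Per(f)}\subset\cB_k$.

Let $x\in\Omega$, and let $\phi$ be $a$ or $b$. By \eqref{eq:chain},
\begin{equation}\label{eq:product}
\phi_{jn}(x)=\phi_n(x)\,\phi_n(f^n(x))\cdots\phi_n(f^{(j-1)n}(x)).
\end{equation}
By (A), all the factors lie on the same side of $1$ as $\phi_n(x)$, and hence so
does the product. Letting $j\to\infty$ and comparing with \eqref{eq:types}, we
see that $\sigma_n(x)$ is the type of $x$.

Now let $X$ be one of the four sets. By what we have just shown, $\Psi_X$ is
obtained by moving each point of $X\cap\Fix(f^n)$ by at most $\ep$. Moreover, (B)
says that each point of $X$ is within $\ep$ of a point of $X\cap\Fix(f^n)$. So
$\Psi_X$ is empty exactly when $X$ is, and otherwise their Hausdorff distance is
at most $2\ep=2^{-N}$.
\end{proof}

%====================================
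\section{Lower computability of the Axiom A locus}\label{sec:locus}

\begin{proof}[Proof of Corollary~\ref{cor:semi}]
Run Step (1) of Algorithm~\ref{alg:main} with $N=1$. It stops if $f$ is Axiom A,
by Lemma~\ref{lem:halting}. Conversely, suppose it stops at $(k,n)$. By
Lemma~\ref{lem:boxes}, (A) holds on the compact forward invariant set
$P=\overline{\Per(f)}$.

For $\phi\in\{a,b\}$ put $P_\phi=\{x\in P:\phi_n(x)\geq1\}$. This set is compact.
By (A), it is forward invariant and $\phi_n>1$ on it; in particular $\phi_1>0$ on
it. By compactness and \eqref{eq:chain}, $\phi_m$ grows exponentially in $m$ on
$P_\phi$, with uniform constants. Also, $P_\phi$ contains every $x\in\Fix(f^m)$
with $\phi_m(x)>1$, since otherwise (A) and \eqref{eq:product} would give
$\phi_m(x)^n=\phi_{mn}(x)<1$.

We check the conditions of Theorem~\ref{thm:J}(2), using the density of repelling
periodic points in the Julia set of a polynomial. Each repelling periodic point
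of $p$ is the first coordinate of a periodic point of $f$, and that point lies in
$P_a$. So the projection of $P_a$ contains $J_p$, and $p$ is uniformly expanding
on $J_p$. The repelling periodic points of $f$ lie in $P_b$. So $J_2\subset P_b$,
and $f$ is vertically expanding over $J_p$ by Theorem~\ref{thm:J}(1). Finally, if
$z\in A_p$ has period $m$, then $J_z$ is the Julia set of $Q^m_z$, and
$(z,w)\in P_b$ for each repelling periodic point $w$ of $Q^m_z$. So
$\{z\}\times J_z\subset P_b$, and $f$ is vertically expanding over $A_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:locus}]
Let $T$ be the machine that first waits until it has verified $\alpha\beta\neq0$,
and then runs the machine of Corollary~\ref{cor:semi}. It halts on an oracle for
$c$ if and only if $c\in\sA_d$. For a finite sequence
$\tau=(\tau_1,\dots,\tau_m)$ of rational points, with $m\geq1$, let
\[
U_\tau=\{c:\norm{c-\tau_j}<2^{-j}\text{ for }1\leq j\leq m\}.
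\]
By running $T$ on all such sequences in parallel, enumerate those $\tau$ on which
it halts without asking for a later term. For such $\tau$, every $c\in U_\tau$
has an oracle beginning with $\tau$, so $U_\tau\subset\sA_d$. These sets cover
$\sA_d$, because a halting computation reads only finitely many terms of its
oracle. Each $U_\tau$ is a product of open intervals with rational endpoints, so
we can list all the dyadic balls it contains. The union of all the balls listed
is $\sA_d$.
\end{proof}

\subsection*{Future work}
Lemma~\ref{lem:halting} is proved by compactness and gives no bound on the
running time. The problem raised in \cite{BW} of computing these sets in
polynomial time is not addressed by our argument.

%====================================
\begin{thebibliography}{99}

\bibitem{BW} S.~Boyd and C.~Wolf,
\emph{Computability for Axiom A polynomial skew products of $\CC^2$},
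arXiv:2508.08033 (2025).

\bibitem{Br} M.~Braverman,
\emph{Hyperbolic Julia sets are poly-time computable},
Electron. Notes Theor. Comput. Sci. \textbf{120} (2005), 17--30.

\bibitem{BY} M.~Braverman and M.~Yampolsky,
\emph{Computability of Julia Sets},
Algorithms and Computation in Mathematics 23, Springer, 2009.

\bibitem{BuW} M.~Burr and C.~Wolf,
\emph{Computability in dynamical systems}, arXiv:2311.04119 (2023).

\bibitem{Hr} S.~L.~Hruska,
\emph{Rigorous numerical studies of the dynamics of polynomial skew products of
$\CC^2$}, in Complex Dynamics, Contemp. Math. 396, Amer. Math. Soc., 2006;
arXiv:math/0502038.

\bibitem{Jo} M.~Jonsson,
\emph{Dynamics of polynomial skew products on $\mathbf{C}^2$},
Math. Ann. \textbf{314} (1999), 403--447.

\bibitem{KMV} W.~D.~Kalies, K.~Mischaikow and R.~C.~A.~M.~VanderVorst,
\emph{An algorithmic approach to chain recurrence},
Found. Comput. Math. \textbf{5} (2005), 409--449.

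\bibitem{LCL} D.~Lester, S.~Chambers and H.~L.~Lu,
\emph{A constructive algorithm for finding the exact roots of polynomials with
computable real coefficients},
Theoret. Comput. Sci. \textbf{279} (2002), 51--64.

\bibitem{Os} G.~Osipenko,
\emph{Dynamical Systems, Graphs, and Algorithms},
Lecture Notes in Mathematics 1889, Springer, 2007.

\bibitem{Re} R.~Rettinger,
\emph{A fast algorithm for Julia sets of hyperbolic rational functions},
Electron. Notes Theor. Comput. Sci. \textbf{120} (2005), 145--157.

\bibitem{Sp} E.~Specker,
\emph{The fundamental theorem of algebra in recursive analysis},
in Constructive Aspects of the Fundamental Theorem of Algebra,
Wiley-Interscience, 1969, 321--329.

\bibitem{We} K.~Weihrauch,
\emph{Computable Analysis: An Introduction}, Springer, 2000.

\end{thebibliography}

\end{document}
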